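# Book thickness is NP-hard on graphs of pathwidth four and on chordal graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dujmović and Wood asked whether book thickness can be computed in polynomial time on graphs of bounded treewidth, and on chordal graphs. We answer both questions negatively, unless P = NP. For every fixed k ≥ 3, deciding k-page embeddability is NP-complete on graphs of pathwidth at most k+1 and feedback vertex number at most k. Both bounds are optimal. Under the Exponential Time Hypothesis, we also rule out running time 2^{o(n/log n)} on graphs of pathwidth at most k+2.

## 1. Introduction

A *k-page book embedding* of a graph consists of a linear order of its vertices and an assignment of its edges to k pages, such that no two edges on the same page *cross*, that is, have four alternating ends. The *book thickness* bt(G), also called the stack number or page number, is the least such k.

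### Previous results

One-page graphs are exactly the outerplanar graphs [4], while recognizing two-page graphs is NP-complete [7, 18]. Book thickness is at most the treewidth plus one [13], and at most the pathwidth [16]. In 2011, Dujmović and Wood [11] asked whether it can be computed in polynomial time on graphs of bounded treewidth, and on chordal graphs.

Progress on the first question has been algorithmic.

- Bannister and Eppstein [2] showed that the two-page problem is fixed-parameter tractable in the treewidth.
- Ganian, Müller, Ordyniak, Paesani and Rychlicki [12] solved the two-page problem in time 2^{O(tw)}·n, and hence in time 2^{O(√n)}. For more pages, they note that even polynomial time at fixed treewidth is open.
- For any number of pages, the problem is fixed-parameter tractable in the vertex cover number [5], the feedback edge number [12], the vertex integrity [8] and, most recently, the treedepth [9].

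For the related queue number, Bekos et al. [3] recently proved NP-hardness at pathwidth five. To our knowledge, no hardness result for book thickness was known on any class of bounded treewidth, or on chordal graphs.

### New results

**Theorem 1.** For every fixed k ≥ 3, deciding whether bt(G) ≤ k is NP-complete on graphs G from which k vertices can be deleted to leave a forest of caterpillars. These graphs have pathwidth at most k+1 and feedback vertex number at most k.

Both bounds are optimal, because below either of them the answer is always yes. For pathwidth at most k this is [16]. If deleting k−1 vertices leaves a forest, use one page for the forest and one for each deleted vertex.

In particular, computing book thickness is NP-hard at pathwidth 4 and feedback vertex number 3. It takes polynomial time if the pathwidth is at most 3 or the feedback vertex number is at most 2. In those cases three pages suffice, and the one- and two-page tests are polynomial [2, 4].

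**Theorem 2.** Fix k ≥ 3. Unless the Exponential Time Hypothesis (ETH) fails, no algorithm decides bt(G) ≤ k in time 2^{o(n/log n)} on n-vertex graphs of pathwidth at most k+2.

Thus neither two-page running time of [12] extends to three pages.

**Theorem 3.** Given a chordal graph G and an integer k, deciding whether bt(G) ≤ k is NP-complete.

### Method

We use the frame strategy of Angelini, Da Lozzo, Di Battista, Frati and Patrignani [1]. In their hardness proof for bipartite two-page embeddings, a frame supplies a sequence of spine segments, and a graph trapped in the frame must use those segments as levels.

With two pages, the algorithm of [2] leaves no room for hardness at bounded treewidth. With three pages, we show that a single path joined to three common hubs can serve as the frame. Other paths trapped in it must advance monotonically through its levels, and their inner vertices cannot share a level. Embedding them therefore amounts to packing words into a text.

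Two further ideas come from earlier work. Lemma 4 extends the pigeonhole argument used for lower bounds in [10, 11]. The short palindromic names in Lemma 7 follow Bodlaender, Nederlof and van der Zanden [6].

## 2. Page lists

An edge *passes over* a vertex if the vertex lies strictly between its ends. Suppose each vertex v of a graph H has a list A(v) of pages. A *layout* of (H,A) is a book embedding in which every edge passing over v lies on a page in A(v).

A vertex with an empty list is a *wall*. We will repeatedly use the following observation.

> **(W)** If w is a wall and H−w is connected, then w is first or last in every layout.

Given (H,A) and a set of k pages, define a graph G(H,A) as follows. Take a clique of k *hubs* h_p, one for each page p, and 3k(2k²+1) disjoint copies of H. Join each copy of each vertex v to all hubs h_p with p ∉ A(v).

**Lemma 4.** If H is connected and has a wall, then bt(G(H,A)) ≤ k if and only if (H,A) has a k-page layout.

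*Proof.* Suppose (H,A) has a layout. Place the hubs first, followed by the copies of H one after another, each in that layout. Put every edge from h_p to a copy on page p, and put h_p h_q on page min(p,q).

The added edges on page p form a star at h_p. An edge of a copy can cross h_p v only if it passes over v. Since p ∉ A(v), such an edge is not on page p. So this is a book embedding.

Conversely, take a k-page embedding of G(H,A), and fix a wall w of H. Crossings depend only on the cyclic order of the vertices. The hubs cut this order into k arcs, and one arc contains a set W of at least 3(2k²+1) copies of w. Rotate the order so that W precedes all hubs. Every vertex of W is adjacent to every hub. We have:

> **(∗)** If a < b in W are both joined to a hub h on page p, then every page-p edge with one end strictly between a and b has its other end in [a,b] or at h.

Indeed, any other such edge would cross ah or bh.

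For each hub h and page p, mark the first and last vertices of W joined to h on page p, if there are any. At most 2k² vertices are marked. Hence there are three unmarked vertices u < v < x that are consecutive in W.

Suppose vh is on page p. The two vertices marked for (h,p) enclose u, v and x. By (∗), none of u, v, x is joined on page p to a hub other than h. Thus the k edges from v to the hubs use k different pages. Rename the pages so that vh_p is on page p. Then uh_p and xh_p are also on page p, for every p.

Now apply (∗) to u and x on every page. The copy of H containing v is connected and avoids u, x and the hubs, so it lies strictly between u and x. By (∗) again, all its edges to h_p lie on page p.

If an edge of this copy on page p passed over a vertex y of the copy with p ∉ A(y), it would cross yh_p. Hence the copy gives a layout of (H,A). ∎

**Remark 5.** If all lists lie within a fixed set of three pages, then the existence of a layout does not depend on k ≥ 3. An edge on any other page passes over no vertex, so it crosses nothing and can be moved to any page.

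## 3. The frame

In Sections 3–6 the pages are the elements of ℤ₃. A vertex v has *colour* c(v) if A(v) = {c(v)}. For distinct colours a and b, write a∘b = −a−b for the third colour.

A *frame* is a path

R = s, r₁, …, r_M, t

in which s and t are walls and all other vertices are coloured. A *strand* is a path P = x₀, …, x_ℓ with ℓ ≥ 2, in which all vertices are coloured and adjacent vertices have different colours. For a strand, put

π_i = c(x_{i−1}) ∘ c(x_i)  (1 ≤ i ≤ ℓ).

The *signature* of a colour sequence is the word over {+,−} obtained by listing the successive differences in ℤ₃ = {0,+1,−1} and deleting the zeros.

- The signature of R is that of c(r₁), …, c(r_M). Its letters correspond to the edges r_j r_{j+1} whose ends have different colours.
- The signature of P is that of π₁, …, π_ℓ.

A layout of the disjoint union of a frame and some strands is *framed* if s is first and t is last. We make no assumption on the order of the other frame vertices.

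**Lemma 6.** In a framed layout, the vertices of each strand appear in path order or in reverse path order. If each strand is read from left to right, then the signatures of the strands have pairwise disjoint occurrences, as contiguous subwords, in the signature of R.

*Proof.* Let P = x₀, …, x_ℓ be a strand.

*Step 1: the edge x_{i−1}x_i lies on page π_i and passes over a frame vertex.*

Let x be a vertex of P. Since R runs from the first vertex to the last, some frame edge passes over x. Any such edge e lies on page c(x), and passes only over vertices of colour c(x).

A neighbour y of x has a different colour and is not an end of e. So xy crosses e. Therefore xy passes over an end of e and is not on page c(x). By symmetry, it is not on page c(y).

*Step 2: P is monotone.*

Otherwise some vertex x has both neighbours y and y′ on the same side, say with y between x and y′. The edge xy passes over a frame vertex r, and xy′ passes over both r and y. Both edges therefore lie on page c(r), and c(r) = c(y). This contradicts Step 1 for xy.

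From now on, assume x₀ < ⋯ < x_ℓ.

*Step 3: for 0 < i < ℓ, exactly one frame edge e_i passes over x_i, and it passes over no other vertex.*

Suppose a frame edge e passes over x_i and another vertex v. Then c(v) = c(x_i). One edge of P leaves x_i in the direction of v. It crosses e, so it passes over v and lies on page c(x_i). This contradicts Step 1.

Thus the ends of e are the immediate predecessor and successor of x_i, which determines e.

*Step 4: the signatures match.*

Since e_i is the only frame edge over x_i, the part of R before e_i lies to the left of x_i. The part after e_i lies to its right.

The edges x_{i−1}x_i and x_i x_{i+1} pass over the left and right ends of e_i, respectively. These ends therefore have colours π_i and π_{i+1}. The part of R between e_i and e_{i+1} lies between x_i and x_{i+1}, so all its vertices have colour π_{i+1}.

Consequently, the subpath of R from e₁ to e_{ℓ−1} has the same signature as P. Every letter of this signature comes from one of the edges e_i. By Step 3, different strands use different edges e_i, so their occurrences are disjoint. ∎

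## 4. Encoding satisfiability

**Lemma 7.** From a 3-CNF formula φ with m clauses, one can construct in polynomial time a word β and palindromes α₁, …, α_q over {1,2,3} with the following properties. Each α_i has length at least two, the total length of all the words is O(m log m), and:

1. If the α_i have pairwise disjoint occurrences in β, then φ is satisfiable.
2. If φ is satisfiable, then there are pairwise disjoint occurrences, each immediately preceded by a letter that belongs to none of them.

*Proof.* First apply the standard transformation of [17]. For each variable with several occurrences, replace these by distinct new variables, and force them to be equal by a cycle of implications. The formula now has O(m) variables and clauses, and each literal lies in at most two clauses.

Give every variable and every clause a distinct *name*, which is a nonempty palindrome over {1,2} of length O(log m). The words α_i are the words 3ν3, one for each name ν.

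For each literal λ of each variable x, form the *block*

3 name(C) 3 name(x) 3 name(C′) 3,

where C and C′ are the clauses containing λ. If there are fewer than two such clauses, omit each missing name together with its outer 3. Let β be the concatenation of all blocks, with an extra 3 before each block.

The word 3ν3 occurs exactly where the name ν was written. Two distinct such occurrences overlap exactly when their names are neighbours within one block.

Suppose disjoint occurrences have been chosen. For each variable, make false the literal whose block contains the chosen occurrence of that variable. The chosen occurrence of a clause lies in the block of one of its literals. That block cannot contain the chosen occurrence of its variable, so the literal is true. This proves (1).

Given a satisfying assignment, choose each variable in the block of its false literal, and each clause in the block of one of its true literals. These occurrences are disjoint. Each is preceded either by an extra 3 or by the last letter of a name that was not chosen in that block. This proves (2). ∎

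For a word α over {1,2,3}, define a colour sequence τ(α) as follows. Start at 0. For each letter a of α in turn, take 3a steps of +1 and then 3a steps of −1. The part belonging to each letter is a palindrome that starts and ends at 0.

Write τ(β) = τ₀, …, τ_M. Let R be the frame with

c(r_j) = τ_{j−1} ∘ τ_j  (1 ≤ j ≤ M).

Let P_i be the strand with colour sequence τ(α_i). Let F be the disjoint union of R, P₁, …, P_q. It has O(m log m) vertices.

**Proposition 8.** F has a framed layout if and only if φ is satisfiable.

*Proof.* We first compute the signatures. With d_j = τ_j − τ_{j−1}, we have

c(r_{j+1}) − c(r_j) = −(d_j + d_{j+1}).

In ℤ₃ this equals d_j if d_j = d_{j+1}, and 0 otherwise. So the signature shortens each maximal run of equal steps by one.

Let σ replace each letter a by 3a−1 plus signs followed by 3a−1 minus signs. Then R has signature σ(β). By the same calculation, P_i has signature σ(α_i). This holds in either direction, because τ(α_i) is a palindrome.

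Suppose F has a framed layout. By Lemma 6, the words σ(α_i) have disjoint occurrences in σ(β). In such an occurrence, each maximal run of σ(α_i), other than the first and last, matches an entire maximal run of σ(β).

Since α_i has at least two letters, each of its letters contributes at least one such run. The length of a run determines its letter. Hence the occurrence is exactly the image of an occurrence of α_i in β. These occurrences are disjoint, so φ is satisfiable by Lemma 7(1).

Conversely, suppose φ is satisfiable, and take the occurrences from Lemma 7(2). Place s at coordinate 0, each r_j at 2j, and t at 2M+2.

The occurrence of α_i gives a segment τ_a, …, τ_b equal to τ(α_i). Place the vertices of P_i at 2a+1, 2a+3, …, 2b+1. The unused letters ensure that these index ranges are disjoint and that a ≥ 6.

Define γ(2j+1) = τ_j for 0 ≤ j ≤ M, and γ(2j) = c(r_j) for 1 ≤ j ≤ M. Then:

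> **(S1)** Consecutive values of γ differ, and a coloured vertex at coordinate y has colour γ(y).

Every edge has length two. We assign pages by the rule:

> **(S2)** The edge joining coordinates y−1 and y+1 lies on page γ(y).

By (S1), all lists are respected. Two edges cross only if their midpoints differ by one, and then their pages differ. So this is a framed layout. ∎

We call the layout just constructed the *standard layout*.

## 5. Proof of Theorem 1

To apply Lemma 4, we must connect F in a way that traps the strands between s and t without restricting where they can go.

Add q paths T₁, …, T_q, called *connectors*. The connector T₁ joins r₁ to the first vertex of P₁. For i ≥ 2, the connector T_i joins the last vertex of P_{i−1} to the first vertex of P_i. Each connector has 2M new inner vertices, all with list ℤ₃.

Call the resulting graph H. It is a single path with one extra leaf s attached at r₁, so it is a caterpillar.

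**Lemma 9.** H has a layout if and only if φ is satisfiable.

*Proof.* Suppose H has a layout. The walls s and t are leaves, so by (W) we may assume that s is first and t is last. Restricting to F gives a framed layout, and Proposition 8 shows that φ is satisfiable.

Conversely, suppose φ is satisfiable, and start with the standard layout. The ends of the connectors are 2q distinct vertices. One lies at coordinate 2 and the others at odd coordinates at least 13. So any two of them are at distance at least two.

We first route the connectors using possibly too few inner vertices. Let the ends of T_i have coordinates y < y′. For each integer j with y ≤ j < y′, place one inner vertex at

j + 1/2 + (−1)^j · i/(4q),

which lies in the interval (j, j+1). Join these vertices and the two ends from left to right. There are two kinds of new edges.

- A *hop over j* joins inner vertices in (j−1, j) and (j, j+1). Put it on page γ(j).
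- An *end edge* is incident to an end of the connector and lies within an interval [j, j+1]. Put it on page γ(j) ∘ γ(j+1).

The only vertex of F that a hop over j can pass over is at coordinate j. End edges pass over no vertex of F. Hence all lists are respected. We now check all pairs involving a new edge.

1. *Two hops.* Hops over the same j are symmetric about j, so they are nested. Hops over consecutive integers have different pages by (S1). All other pairs span disjoint intervals.
2. *A hop and an edge of F.* A hop over j can cross an edge of F only if that edge has an end at j. By (S2), that edge is on page γ(j−1) or γ(j+1). Both differ from γ(j).
3. *An end edge and an edge of F.* They do not cross, since the end edge passes over no vertex of F.
4. *An end edge and a hop.* An end edge in [j, j+1] can cross only hops over j or j+1. Its page differs from theirs.
5. *Two end edges.* They lie in different unit intervals, because connector ends are at distance at least two.

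Each connector has used y′−y ≤ 2M inner vertices. To reach exactly 2M, replace one inner vertex by a path of consecutively placed vertices. Attach its old left edge to the leftmost new vertex and its old right edge to the rightmost one. The added edges pass over nothing, and no crossing is created. ∎

Fix k ≥ 3, and form G = G(H,A) with k pages. By Lemma 4, Remark 5 and Lemma 9, bt(G) ≤ k if and only if φ is satisfiable. The construction takes polynomial time, and membership in NP is immediate.

Deleting the k hubs from G leaves disjoint caterpillars, which have pathwidth one. Adding the hubs to every bag of a path decomposition shows that G has pathwidth at most k+1. This proves Theorem 1. ∎

## 6. Proof of Theorem 2

The connectors make the previous instance roughly quadratic in m. At the cost of one more unit of pathwidth, four vertices can replace them.

Construct H′ from F by adding vertices w, z, z′, u and edges

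wz, wz′, wu, zz′, us.

Also join z to every vertex v of F with 0 ∉ A(v). This includes s and t. Define the lists

- A′(w) = A′(t) = ∅,
- A′(z) = A′(z′) = {1} and A′(u) = {0},
- A′(v) = A(v) ∪ {0} for every vertex v ≠ t of F.

Each strand contains all three colours, as does the path r₁, …, r_M. In particular, H′, H′−w and H′−t are connected.

**Lemma 10.** (H′,A′) has a layout if and only if F has a framed layout.

*Proof.* Given a framed layout of F, place w, z′, z, u before it, in that order. Put the five edges listed above on page 1, and all edges from z to F on page 0. The lists A′ are respected. No page-0 edge of F passes over a neighbour of z, so no two edges on the same page cross.

Conversely, take a layout of (H′,A′). By (W), we may assume that w is first and t is last.

The edge from w to the last of z, z′, u passes over the other two, so their lists intersect. Hence u is the last of the three, and wu lies on page 1. Since A′(s) = {0}, the edge wu does not pass over s. Thus

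w < z < u < s < t.

Every edge from z to a vertex to the right of u passes over u, and so lies on page 0. In particular, zs and zt lie on page 0.

Let Q be a strand or the path r₁, …, r_M. An edge of Q passing over s would lie on page 0. It would cross zs if its left end were to the right of z, and zt otherwise. So Q lies entirely on one side of s.

Suppose Q lies to the left of s. Choose vertices y₀ and y₂ of Q whose original colours are 0 and 2. Their new lists exclude page 1, so wu passes over neither. Both therefore lie between u and s. The vertex y₀ forces us onto page 0. But then us crosses the page-0 edge zy₂, a contradiction.

Thus s is the first vertex of F and t is the last. Finally, if a page-0 edge of F passed over a vertex v of F with 0 ∉ A(v), it would cross the page-0 edge zv. So the restriction to F respects the original lists and is a framed layout. ∎

For fixed k ≥ 3, the graph G = G(H′,A′) has n = O(m log m) vertices. Since H′−z is a disjoint union of paths, G has pathwidth at most k+2. By Lemma 4, Remark 5, Proposition 8 and Lemma 10, bt(G) ≤ k if and only if φ is satisfiable.

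An algorithm with running time 2^{o(n/log n)} would therefore decide 3-SAT with m clauses in time 2^{o(m)}. By the sparsification lemma [15], this contradicts ETH. ∎

## 7. Proof of Theorem 3

We reduce from the NP-complete problem Hitting Set [14]. An instance is a family 𝒮 of subsets of {1, …, k−1} and a budget. We write the budget as m+2 with m ≥ 1, since smaller budgets can be handled in polynomial time. The question is whether some set of at most m+2 elements meets every member of 𝒮.

The pages are 0, …, k−1. This time the frame is a triangulated cycle, and the pages of m+2 of its edges will form the hitting set.

### Construction

Build a graph H from the following parts.

- The cycle C = (w, a, z, b, d, r₀, r₁, …, r_m), with *chords* ar_m, br₀ and zr₀, …, zr_m. The vertex w is a wall. Every other vertex of C has list {0}.
- A vertex g adjacent to a, z, r_m, and a vertex g′ adjacent to z, b, r₀. Their lists contain all pages.
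- For each S ∈ 𝒮, a leaf x_S adjacent to z, with list S ∪ {0}.

Call the m+2 edges az, zb, r₀r₁, …, r_{m−1}r_m *selectors*. Let G = G(H,A), which has polynomial size.

### G is chordal

In each copy of H, delete the leaves x_S, and then delete

g, g′, d, b, r₀, …, r_{m−1}, z, a, r_m, w

in that order. When a vertex is deleted, its remaining neighbours within the copy are pairwise adjacent vertices of C.

Every vertex of C is adjacent to all of h₁, …, h_{k−1}. Within the copy, only w is adjacent to h₀, and w is deleted last. Hence the remaining neighbours in G of each deleted vertex form a clique. In the end only the clique of hubs remains. So G has a perfect elimination ordering and is chordal.

### A hitting set gives a layout

Let p₁, …, p_{m+2} form a hitting set, with repetitions allowed. Partition the leaves into possibly empty sets X₁, …, X_{m+2}, so that x_S ∈ X_i implies p_i ∈ S. Use the order

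w, a, g, X_{m+1}, z, X_{m+2}, g′, b, d, r₀, X₁, r₁, …, X_m, r_m.

Put r_{i−1}r_i on page p_i for 1 ≤ i ≤ m, put az on page p_{m+1}, and put zb on page p_{m+2}. Put all other edges on page 0. All lists are respected, and no two selectors cross.

On page 0, edges between consecutive vertices cross nothing. The remaining edges fall into three stars:

- edges from r_m to w, a and g;
- edges at z, all within the interval [g, r_m];
- edges from r₀ to g′ and b.

The first star encloses the other two. The second does not cross the third, because z has no page-0 edge to b or d. So this is a layout.

### A layout gives a hitting set

Take a layout and view its order cyclically. Call an edge *deep* if both open arcs between its ends contain a vertex of C. A deep edge passes over a vertex of C, so it lies on page 0. Hence no two deep edges cross.

Any edge that crosses an edge or chord of C is deep. In particular, no two edges of C cross, so the vertices of C appear in the cyclic order of C. All chords are therefore deep. We obtain two facts.

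1. No edge crosses a chord.
2. An edge of C that is crossed is not on page 0.

The *gap* of an edge of C is the open arc between its ends that contains no vertex of C.

By fact 1, ga does not cross zr_m, and gz does not cross ar_m. Therefore g lies in the gap of az, and gr_m crosses az. In the same way, the chords zr₀ and br₀ force g′ into the gap of zb, and g′r₀ crosses zb.

Now consider a leaf x_S. The edge x_S z crosses neither ar_m nor br₀, so x_S lies in the gap of a selector e. This selector is crossed: by gr_m or g′r₀ if e is az or zb, and by x_S z otherwise. By fact 2, its page p is not 0.

By (W), the vertex w is first or last in the linear order. It is neither an end of e nor in its gap, so that gap is an interval of the linear order. Thus e passes over x_S, and p ∈ S.

The nonzero pages of the m+2 selectors therefore form a hitting set. By Lemma 4, bt(G) ≤ k if and only if the Hitting Set instance is positive. Membership in NP is immediate. ∎

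## 8. What remains open

For every fixed k ≥ 3, Theorem 1 determines the complexity of the k-page problem at every pathwidth and at every feedback vertex number. For treewidth, the answer is always yes up to k−1 [13], and the problem is NP-complete from k+1 on. We do not settle treewidth exactly k. We also do not settle the further question in [11] of computing the book thickness of k-trees.
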